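\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Character sums and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_M(q)$ be the set of units $a$ modulo $q$ for which $a/q$ has all partial quotients at most $M$. For large fixed $M$ and almost every $q$, we obtain a power saving in the sum of every non-principal character over $Z_M(q)$. For these $q$, Zaremba's conjecture therefore holds inside each coset of each multiplicative subgroup of index at most $q^c$, with the expected number of solutions. It also follows that almost every prime $p$ has a primitive root $g$ such that $g/p$ has bounded partial quotients.
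\end{abstract}

\maketitle

\section{Introduction}

We study the multiplicative structure of \emph{Zaremba's set}
\[
Z_M(q)=\{1\leq a<q\colon (a,q)=1,\ a/q=[0;b_1,\ldots,b_s],\ b_1,\ldots,b_s\leq M\},
\]
viewed as a subset of the group $U_q=(\Z/q\Z)^\times$. Here and below, the expansion of a rational number is the one with $b_s\geq2$.

\subsection{Zaremba's conjecture}

Zaremba \cite{Z} conjectured that, for some absolute $M$, none of the sets $Z_M(q)$ with $q\geq2$ is empty. The expected size of $Z_M(q)$ is $q^{2w_M-1+o(1)}$, where $w_M$ is the Hausdorff dimension of the set of irrationals with partial quotients at most $M$. By work of Hensley \cite{H}, $1-w_M\asymp1/M$.

Bourgain and Kontorovich \cite{BK} showed that $Z_{50}(q)$ is non-empty for almost all $q$. Huang \cite{Hu} lowered $50$ to $5$, and Magee, Oh, and Winter \cite{MOW} obtained a power saving for the exceptional set. For prime $q$ and large $M$, Moshchevitin, Murphy, and Shkredov \cite{MMS} used a bound for popular products to prove an upper bound for $|Z_M(q)|$ close to the expected one. The recent preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} treat all denominators, with a lower bound of the form $q^{1-O(1/M)}$ in \cite{Sh}. We do not use these two preprints.

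These results concern the size of $Z_M(q)$. They leave open the possibility that it lies in a proper subgroup of $U_q$.

\subsection{Summary of results}

We show that for almost all $q$, the set $Z_M(q)$ is uncorrelated with all non-principal characters modulo $q$ at once. See Theorem~\ref{thm:main}.

For such $q$, it follows that $Z_M(q)$ is equidistributed among the cosets of every subgroup of index at most $q^c$, that it meets every product of two sets of size at least $q^{1-c}$, and that it has few popular products. See Corollaries~\ref{cor:cosets} and \ref{cor:products}. The earlier results on subgroups \cite{MU,Ch} allow partial quotients of size $\log p$.

We also find primitive roots with bounded partial quotients for all but $O(N^{1-c})$ primes up to $N$. Bourgain and Kontorovich found them for $\gg N/\log^2N$ primes. See Corollary~\ref{cor:roots}.

We are not able to remove the exceptional set. In particular, we do not prove the conjectured formula for $|Z_M(q)|$ for every $q$.

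\subsection{Methods}

The circle method of \cite{BK} is not suited to a character that varies arbitrarily with $q$. There are also semigroups along whose orbits the Kronecker symbol is constant \cite{RS}, so the proof has to use the particular shape of the condition $b_j\leq M$.

We use dilations. The maps $a\mapsto ra$ permute $U_q$, and the characters are their eigenfunctions. Two applications of the Cauchy--Schwarz inequality remove the character, and leave a correlation between the continued fractions of four dilates of $a/q$. This step is a form of the orthogonality criterion of Daboussi and K\'atai \cite{Ka,BSZ}, combined with the box norm of Gowers \cite{G}. Such a correlation is small on average over \emph{real} numbers, by Fourier analysis. On average over \emph{rational} numbers it need not be, as the Jacobi symbol shows.

To pass from the reals to the rationals, we follow the four expansions together by means of a random walk on $SL_2(\Z/D\Z)$, which is killed when any of them has a large partial quotient. We show that the killed walk forgets its initial distribution at a rate independent of $D$. The expansion that we need comes from Selberg's theorem, and the killing is a small perturbation, as in the theory of expanding maps with holes \cite{LM}. The idea of computing the expansion of a dilate with finitely many states goes back to Raney \cite{Ra}.

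\subsection{Notation}

The partial quotients of a real number $y$ are $b_k(y)$, and its convergents are $u_k/v_k$. A \emph{word} is a finite sequence $\sigma=(b_1,\ldots,b_k)$ of positive integers, and $|\sigma|=k$. We put
\[
\gamma_\sigma=\begin{pmatrix}0&1\\1&b_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&b_k\end{pmatrix}
=\begin{pmatrix}u'(\sigma)&u(\sigma)\\v'(\sigma)&v(\sigma)\end{pmatrix}.
\]
This matrix acts by $\gamma_\sigma(t)=[0;b_1,\ldots,b_k+t]$, and $I_\sigma=\gamma_\sigma([0,1])$ is the \emph{cylinder} of $\sigma$. For $t\in[0,1]$ we have
\begin{equation}\label{eq:dist}
1\leq\frac{v(\sigma\tau)}{v(\sigma)v(\tau)}\leq2,\qquad
\frac12\leq|I_\sigma|v(\sigma)^2\leq1,\qquad
\frac14\leq|\gamma_\sigma'(t)|v(\sigma)^2\leq1.
\end{equation}
Since $v(\sigma)\geq b_1\cdots b_k$, and at most $2v$ words have $v(\sigma)=v$, we also have
\begin{equation}\label{eq:sums}
\sum_{|\sigma|=k}v(\sigma)^{-3/2}\leq3^k,\qquad
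\sum_{v(\sigma)\leq X}v(\sigma)^{-2}\ll\log X\quad(X\geq2).
\end{equation}

The principal character is $\chi_0$, and logarithms are natural. Implied constants may depend on $M$, except in Section~\ref{sec:walk} and the Appendix, where they are absolute.

\subsection{Organization}

\begin{itemize}
\item Section~\ref{sec:results} states the main theorem and its consequences for subgroups and products.
\item Section~\ref{sec:appl} gives the applications to primitive roots and lattice points.
\item Section~\ref{sec:box} states a correlation bound for dilates, and Section~\ref{sec:proofmain} deduces the main theorem from it.
\item Section~\ref{sec:walk} studies the killed random walk, and Section~\ref{sec:proofbox} proves the correlation bound.
\item The Appendix proves two analytic lemmas.
\end{itemize}

\section{Bounds for character sums over Zaremba's set}\label{sec:results}

\begin{thm}\label{thm:main}
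There are absolute constants $M_0$ and $c>0$ with the following property. For each integer $M\geq M_0$ there is $C_M>0$ such that, if
\[
z_M(q)=C_M\varphi(q)q^{2w_M-2},\qquad
\Delta_M(q)=\max_{\chi\bmod q}\Bigl|\sum_{a\in Z_M(q)}\chi(a)-1_{\chi=\chi_0}\,z_M(q)\Bigr|,
\]
then
\[
\sum_{q\leq N}\Delta_M(q)\ll_M N^{2-c}.
\]
\end{thm}

The proof is in Section~\ref{sec:proofmain}. It matters that $c$ is independent of $M$, since $Z_M(q)$ has density about $q^{-2(1-w_M)}$.

We may assume that $c<1$. Put $\delta=c/4$, and increase $M_0$ so that $1-w_M<\delta/8$. Call $q$ \emph{regular} if $\Delta_M(q)\leq q^{-\delta}z_M(q)$. For large $q$ we have $z_M(q)\geq2q^{1-\delta/2}$. Theorem~\ref{thm:main} and Markov's inequality on dyadic ranges therefore show that
\begin{equation}\label{eq:regular}
\text{all but $O(N^{1-\delta})$ integers $q\leq N$ are regular.}
\end{equation}
In the next two corollaries, $q$ is large and regular, and $Z=Z_M(q)$. Thus $|Z|=(1+O(q^{-\delta}))z_M(q)\geq q^{1-\delta/2}$, and each non-principal character sum over $Z$ is $O(q^{-\delta}|Z|)$.

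\begin{cor}\label{cor:cosets}
For every subgroup $G\leq U_q$ of index $k\leq q^{\delta/2}$ and every $x\in U_q$,
\[
|Z\cap xG|=\bigl(1+O(q^{-\delta/2})\bigr)\frac{z_M(q)}k.
\]
\end{cor}
\begin{proof}
The indicator function of $xG$ is the average of $\overline{\chi(x)}\chi$ over the $k$ characters that are trivial on $G$.
\end{proof}

\begin{cor}\label{cor:products}
If $X,Y\subseteq U_q$ and $|X||Y|\geq q^{2-\delta}$, then
\[
|\{(x,y)\in X\times Y\colon xy\in Z\}|=\bigl(1+O(q^{-\delta/2})\bigr)\frac{|X||Y||Z|}{\varphi(q)}.
\]
In particular $ZZZ=U_q$. Moreover, for all but $O(q^{1-\delta})$ elements $\rho\in U_q$,
\[
|Z\cap\rho Z^{-1}|=\bigl(1+O(q^{-\delta/4})\bigr)\frac{|Z|^2}{\varphi(q)}.
\]
\end{cor}
\begin{proof}
By Cauchy--Schwarz and Parseval, the non-principal characters contribute $O(q^{-\delta}|Z|\sqrt{|X||Y|})$ to the first count. The choice $X=\rho Z^{-1}$, $Y=Z^{-1}$ gives $\rho\in ZZZ$. Parseval also gives
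\[
\sum_{\rho\in U_q}\Bigl(|Z\cap\rho Z^{-1}|-\frac{|Z|^2}{\varphi(q)}\Bigr)^2\ll q^{-2\delta}|Z|^3,
\]
and the last claim follows from Chebyshev's inequality.
\end{proof}

\section{Application to primitive roots and lattice points}\label{sec:appl}

\subsection{Optimal multipliers}

If $a\in Z_M(q)$, then the $q$ points $(j/q,aj/q)$ modulo $1$ have discrepancy $O(q^{-1}\log q)$, which is the smallest possible order. A linear congruential generator $x\mapsto gx$ modulo a prime $p$ has full period when $g$ is a primitive root. Its consecutive pairs are therefore optimally distributed when $g$ is a primitive root in $Z_M(p)$. See \cite{N,BN} for this background.

Moshchevitin and Ushanov \cite{MU} and Chang \cite{Ch} studied numerators in subgroups of $U_p$ of order at least $p^{7/8+\varepsilon}$, and Chang also studied primitive roots. Their results hold for every large prime, but with partial quotients of size $\log p$. Bourgain and Kontorovich \cite{BK} obtained primitive roots with bounded partial quotients for $\gg N/\log^2N$ primes up to $N$, and Huang \cite{Hu} showed that the bound $7$ is attained for infinitely many primes.

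\subsection{New results}

\begin{cor}\label{cor:roots}
Let $M\geq M_0$. For all but $O(N^{1-\delta})$ primes $p\leq N$, the number of primitive roots in $Z_M(p)$ is
\[
\bigl(1+O(p^{-\delta/2})\bigr)\,C_M\,\varphi(p-1)\,p^{2w_M-2}.
\]
\end{cor}
\begin{proof}
The indicator function of the primitive roots is
\[
\frac{\varphi(p-1)}{p-1}\sum_{k\mid p-1}\frac{\mu(k)}{\varphi(k)}\sum_{\operatorname{ord}\chi=k}\chi,
\]
where $\mu$ is the M\"obius function. Sum this over $Z_M(p)$, and use \eqref{eq:regular} and the divisor bound.
\end{proof}

We can also make all planar projections of a lattice point set optimal at once.

\begin{cor}\label{cor:lattice}
There is an absolute constant $C$ such that the following holds for $d\geq2$ and $M\geq Cd$. For all but $O(N^{1-\delta})$ integers $q\leq N$, there are $a_1,\ldots,a_d\in U_q$ with $a_ja_i^{-1}\in Z_M(q)$ whenever $i<j$. Hence every projection of
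\[
\{k(a_1,\ldots,a_d)/q\bmod1\colon 0\leq k<q\}
\]
to a coordinate plane has discrepancy $O(q^{-1}\log q)$.
\end{cor}
\begin{proof}
Let $q$ be large and regular, and put $Z=Z_M(q)$ and $X_1=U_q$. If $|X_i|\geq q^{1-\delta/2}$, apply Corollary~\ref{cor:products} to $X_i$ and $X_i^{-1}$. This gives $a_i\in X_i$ such that $X_{i+1}=X_i\cap a_iZ$ has at least $|X_i||Z|/(2\varphi(q))$ elements. We can take $d$ such steps provided that $2d(1-w_M)<\delta/2$.
\end{proof}

\section{Bounds for correlations of dilates}\label{sec:box}

From now on $N$ is large in terms of $M$, and
\[
H=N^{9/10},\qquad n=\lfloor c_1\log N\rfloor,\qquad R=2^{800n},
\]
where $c_1>0$ is a small absolute constant. Thus $R\asymp N^{c_2}$ for an absolute $c_2>0$. We always assume that $R\leq N^{1/100}$.

\subsection{Splitting the expansion}

Let $\cW$ be the set of words $\sigma$ for which $(v'(\sigma),v(\sigma))$ lies in the rectangle
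\[
(0,H]\times(H,(M+1)H].
\]
For a real number $y$, the sequence $b_1(y),b_2(y),\ldots$ begins with at most one word of $\cW$. We call this word $\sigma(y)$ if it exists. We define three $1$-periodic indicator functions:
\begin{itemize}
\item $A(y)=1$ if $\sigma(y)$ exists and its letters are at most $M$;
\item $B_X(y)=1$ if there is no $k$ with $H<v_k\leq X$ and $b_{k+1}(y)>M$;
\item $B=B_\infty$.
\end{itemize}
If $q>N$ and $a\in U_q$, then $a\in Z_M(q)$ if and only if $A(a/q)B(a/q)=1$.

Next we define a coarse model of $A$. Divide the rectangle into $MR^2$ half-open squares of side $H/R$, called \emph{cells}. On each cell let $\alpha$ be the constant
\[
\sum_{\sigma\text{ with letters}\leq M}|I_\sigma|\Big/\sum_\sigma|I_\sigma|,
\]
where both sums are over words with $(v'(\sigma),v(\sigma))$ in that cell. Put $\alpha=0$ on cells with no words and outside the rectangle. Let
\[
A^\sharp(y)=\alpha\bigl(v'(\sigma(y)),v(\sigma(y))\bigr)
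\]
if $\sigma(y)$ exists, and $A^\sharp(y)=0$ otherwise. Finally, set
\[
\Psi_X=(A-A^\sharp)B_X,\qquad\Psi=\Psi_\infty.
\]

\subsection{The correlation bound}

Let $\cP$ be the set of primes in $(R,2R]$. We write $\E_\rr$ for the average over $\rr=(r_0,r_1,r_0',r_1')\in\cP^4$. Given $\rr$, the letter $\rho$ runs over the four products $r_ir_j'$, with multiplicity. Put
\[
\square(x)=\E_\rr\prod_\rho\Psi(\rho x)=\E_{r_0,r_1}\Bigl(\E_{r'}\Psi(r_0r'x)\Psi(r_1r'x)\Bigr)^2\geq0.
\]

\begin{thm}\label{thm:box}
If $c_1$ is sufficiently small and $M$ is sufficiently large in terms of $c_1$, then
\[
\sum_{N<q\leq2N}\ \sum_{a\in U_q}\square(a/q)\ll N^2R^{-1/5}.
\]
\end{thm}

We prove this in Section~\ref{sec:proofbox}. Its analogue for Lebesgue measure follows from the next two lemmas, the first of which is proved in the Appendix.

\begin{lem}\label{lem:fourier}
Let $h\colon\R/\Z\to[-1,1]$ be a step function with at most $N^{10}$ discontinuities. Then
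\[
\E_\rr\Bigl|\int_0^1\prod_\rho h(\rho x)\,dx-\Bigl(\int_0^1h\Bigr)^4\Bigr|\ll R^{-1/2}.
\]
\end{lem}

\begin{lem}\label{lem:mean}
If $X\geq RH$, then $\int_0^1\Psi_X\ll1/R$.
\end{lem}
\begin{proof}
Let $\sigma\in\cW$, $v=v(\sigma)$, and $v'=v'(\sigma)$. The mean of $B_X$ on $I_\sigma$ is
\[
m(\sigma)=\int_0^1\beta_\sigma(t)\frac{v(v+v')}{(v+v't)^2}\,dt,
\]
where $\beta_\sigma(t)$ indicates that $b_{j+1}(t)\leq M$ for all $j\geq0$ with $vv_j(t)+v'u_j(t)\leq X$.

Replace $\sigma$ by another word in the same cell. The density changes by $O(1/R)$. The value $\beta_\sigma(t)$ changes only if $t$ has a convergent $u/w$ with $vw+v'u=X(1+O(1/R))$. Put $Y=X/v\gg R$. There are $O(Y(1+Y/R))$ such fractions, and each is a convergent for a set of $t$ of measure $O(Y^{-2})$. So $m(\sigma)$ is constant on each cell up to $O(1/R)$. By the definition of $\alpha$, the function $A-A^\sharp$ has integral zero over the union of the cylinders belonging to a cell. The lemma follows.
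\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

To identify the term for $\chi_0$ we use the main theorem of Cesaratto and Vall\'ee \cite{CV}. It is not needed for the other characters.

\begin{thm}[Cesaratto--Vall\'ee]\label{thm:CV}
There is an absolute constant $0<\gamma<1/2$ such that, for every sufficiently large $M$ and some $C_M'>0$,
\[
\sum_{q\leq Q}|Z_M(q)|=C_M'Q^{2w_M}\bigl(1+O(Q^{-\gamma})\bigr).
\]
\end{thm}

We take $c_1$ small enough that $R^3\leq N^\gamma$. The model $A^\sharp B$ can be handled for each $q$ separately.

\begin{lem}\label{lem:model}
There is a function $\theta$ on $[N,2N]$, with $|\theta(q)-\theta(q')|\ll R|q-q'|/N$, such that for $N<q\leq2N$ and all $\chi$ modulo $q$,
\[
\sum_{a\in U_q}\chi(a)A^\sharp(a/q)B(a/q)=1_{\chi=\chi_0}\,\varphi(q)\theta(q)+O(N^{3/4}).
\]
\end{lem}
\begin{proof}
A fraction that contributes has expansion $\sigma\tau$. Here $\sigma\in\cW$, and $\tau$ is the expansion of a rational in $(0,1)$, with letters at most $M$ and $v(\tau)\asymp N/H$. There are $O(N^{1/5})$ such words $\tau$.

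Fix $\tau$. The bottom row of $\gamma_{\sigma\tau}$ is $(y,q)=(v'(\sigma),v(\sigma))\gamma_\tau$, and $ay\equiv(-1)^{|\sigma\tau|+1}\pmod q$. Each coprime pair $(v',v)$ in the rectangle comes from exactly two words $\sigma$, namely the reversals of the two finite expansions of $v'/v$. Their lengths have opposite parity. Also $\gcd(v',v)=\gcd(y,q)$. So our sum equals
\[
(1+\chi(-1))\sum_\tau\sum_{y\in\Z}\overline{\chi(y)}\,\alpha\bigl((y,q)\gamma_\tau^{-1}\bigr).
\]
A line meets $O(R)$ cells, so the weight is a step function of $y$ with $O(R)$ steps. If $\chi\neq\chi_0$, the P\'olya--Vinogradov inequality gives the bound $O(N^{1/5}RN^{1/2}\log N)$.

If $\chi=\chi_0$, we count the integers coprime to $q$ in each step. This gives the stated formula with
\[
\theta(q)=\frac2q\sum_\tau\frac1{v(\tau)}\int_0^H\alpha\Bigl(v',\frac{q-u(\tau)v'}{v(\tau)}\Bigr)dv'\ll1.
\]
Changing $q$ by $\kappa N$ moves the second argument of $\alpha$ by $O(\kappa H)$. Since $u(\tau)/v(\tau)\geq1/(M+1)$, the integrand changes on a set of $v'$ of measure $O(R\kappa H)$. Hence $\theta$ changes by $O(R\kappa)$.
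\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $N<q\leq2N$. The proportion of primes in $\cP$ that divide $q$ is $O(R^{-1/2})$, so
\[
\sum_{a\in U_q}\chi(a)\Psi(a/q)=\sum_{a\in U_q}\chi(a)\,\E_{r,r'\in\cP}\,\chi(r)\chi(r')\Psi(rr'a/q)+O(NR^{-1/2}).
\]
By Cauchy--Schwarz, applied twice, the inner average is at most $\square(a/q)^{1/4}$ in absolute value. This bound does not depend on $\chi$. H\"older's inequality and Theorem~\ref{thm:box} give
\[
\sum_{N<q\leq2N}\max_\chi\Bigl|\sum_{a\in U_q}\chi(a)\Psi(a/q)\Bigr|\ll N^2R^{-1/20}.
\]
Since $AB=\Psi+A^\sharp B$, Lemma~\ref{lem:model} now gives
\begin{equation}\label{eq:almost}
\sum_{N<q\leq2N}\max_\chi\Bigl|\sum_{a\in Z_M(q)}\chi(a)-1_{\chi=\chi_0}\,\varphi(q)\theta(q)\Bigr|\ll N^2R^{-1/20}.
\end{equation}

It remains to replace $\theta$ by $\theta_0(q)=C_Mq^{2w_M-2}$, where $C_M=\pi^2w_MC_M'/3$. Divide $(N,2N]$ into $R^2$ equal intervals $J$. By Theorem~\ref{thm:CV} and the estimate $\sum_{q\leq Q}\varphi(q)=3Q^2/\pi^2+O(Q\log Q)$,
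\[
\sum_{q\in J}\bigl(|Z_M(q)|-\varphi(q)\theta_0(q)\bigr)\ll N^2R^{-3}.
\]
The function $\theta-\theta_0$ varies by $O(1/R)$ on $J$. Therefore
\begin{align*}
\sum_{q\in J}\varphi(q)|\theta(q)-\theta_0(q)|
&\leq\Bigl|\sum_{q\in J}\varphi(q)(\theta(q)-\theta_0(q))\Bigr|+O(N^2R^{-3})\\
&\leq\sum_{q\in J}\bigl||Z_M(q)|-\varphi(q)\theta(q)\bigr|+O(N^2R^{-3}).
\end{align*}
Summing over $J$ shows that \eqref{eq:almost} also holds with $\theta_0$ in place of $\theta$. This is the theorem, with $c=c_2/20$.
\end{proof}

\section{A killed random walk}\label{sec:walk}

In this section implied constants are absolute.

\subsection{Traps}

Let $\Lambda\subseteq\R^2$ be a lattice of covolume one. A vector $z=(u,v)$ with $v>0$ has \emph{height} $v$, and we write $[z]=u/v$. If $z$ is primitive in $\Lambda$, we call $[z]$ a \emph{cusp} of height $v$. Distinct cusps of heights at most $V$ are at least $V^{-2}$ apart.

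To a basis $\{e,f\}$ of $\Lambda$ with positive heights we attach a \emph{trap}. This is the closed interval with endpoints
\[
[(M+1)(e+f)+e]\quad\text{and}\quad[(M+1)(e+f)+f],
\]
with its \emph{center} $[e+f]$ removed. The \emph{height} $h$ of the trap is that of $e+f$, and its \emph{frame} is the closed interval between $[e]$ and $[f]$. The following properties are immediate.
\begin{itemize}
\item A trap is determined by its center, and lies within $1/(Mh^2)$ of it.
\item Its center and endpoints are cusps of height at most $(M+2)h$.
\item It lies in its frame. The length of the frame is the reciprocal of the product of the heights of $e$ and $f$, so it is at least $4/h^2$.
\end{itemize}

For $\Lambda=\Z^2$, the centers are the fractions $\xi$ with denominator at least $2$, and $[e],[f]$ are the penultimate convergents in the two finite expansions of $\xi$. So $y$ lies in the trap centered at $\xi$ if and only if $\xi$ is a convergent $u_k/v_k$ of $y$ and $b_{k+1}(y)>M$. The heights of $e$ and $f$ are then $v_{k-1}$ and $v_k-v_{k-1}$.

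For a positive integer $\rho$ let $\Lambda_\rho=\rho^{-1/2}(\Z\times\rho\Z)$. It follows that
\begin{equation}\label{eq:B}
B_X(\rho x)=0\iff\text{$x$ lies in a trap of $\Lambda_\rho$ with height in $(\sqrt\rho H,\sqrt\rho X]$.}
\end{equation}

Let $\sigma$ have even length. Then $\gamma_\sigma$ maps the traps of $\gamma_\sigma^{-1}\Lambda_\rho$ with frame in $[0,1]$ bijectively onto the traps of $\Lambda_\rho$ with frame in $I_\sigma$. It multiplies the height of a trap with center $\xi$ by
\begin{equation}\label{eq:height}
v(\sigma)+v'(\sigma)\xi\in[v(\sigma),2v(\sigma)].
\end{equation}
The lattice $\gamma_\sigma^{-1}\Lambda_\rho$ depends only on $\gamma_\sigma$ modulo $\rho$.

\subsection{Random words}

For a word $\sigma$ and $t\in[0,1]$ put
\[
p_\sigma(t)=|\gamma_\sigma'(t)|\frac{1+t}{1+\gamma_\sigma(t)}.
\]
The Gauss measure is invariant, so $\sum_{|\sigma|=k}p_\sigma(t)=1$. Let $\Gamma_D=SL_2(\Z/D\Z)$, and let $\pi_D$ be the right regular representation on the functions of mean zero on $\Gamma_D$. The following lemma is proved in the Appendix.

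\begin{lem}\label{lem:mix}
For every $\varepsilon>0$ there are arbitrarily large even $\ell$ such that, for all $D$,
\[
\Bigl\|\sum_{|\sigma|=\ell}p_\sigma(0)\pi_D(\gamma_\sigma)\Bigr\|\leq\varepsilon.
\]
\end{lem}

Put $K=2^{8000}$, so that $K^n=R^{10}$. Fix $\ell$ as in Lemma~\ref{lem:mix} with $\varepsilon=1/K$, and so large that
\[
\lambda:=\max_{|\sigma|=\ell}v(\sigma)^{-2}\leq(2K)^{-256}.
\]
Thus $\ell$ and $\lambda$ are absolute constants. Let $\omega=(\omega_1,\omega_2,\ldots)$ be a sequence of independent words of length $\ell$, with
\[
\PP(\omega_j=\sigma)=p_\sigma(0)\in[\tfrac12v(\sigma)^{-2},v(\sigma)^{-2}].
\]
Let $x(\omega)$ be the irrational number with expansion $\omega_1\omega_2\cdots$. By \eqref{eq:dist} and \eqref{eq:sums},
\begin{equation}\label{eq:tail}
\PP\bigl(v(\omega_1\cdots\omega_4)>y\bigr)\ll y^{-1/2}.
\end{equation}

\begin{lem}\label{lem:cut}
Fix a word $\sigma$ and a lattice $\Lambda$ of covolume one. The probability that $I_{\sigma\omega_1\cdots\omega_i}$ contains a cusp of height at most $4M^2v(\sigma)v(\omega_1\cdots\omega_4)$ is $O(M^4\lambda^{i/8})$.
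\end{lem}
\begin{proof}
Let $y=\lambda^{-i/4}$. There are $O(M^4y^2)$ cusps in $I_\sigma$ of height at most $4M^2v(\sigma)y$. Each lies in at most two of the possible cylinders, and each cylinder has probability at most $\lambda^i$. Now use \eqref{eq:tail}.
\end{proof}

Fix $\rr\in\cP^4$ and let $D=r_0r_1r_0'r_1'$. Let $\Omega$ be the probability space of pairs $(g,\omega)$, where $g$ is uniform in $\Gamma_D$ and independent of $\omega$. Let $\cF_j$ be the $\sigma$-algebra generated by $g,\omega_1,\ldots,\omega_j$, and let $\E_j$ denote conditional expectation on $\cF_j$.

Put $S(g,\omega)=0$ if, for one of the four values of $\rho$, the point $x(\omega)$ lies in a trap of $g^{-1}\Lambda_\rho$ with frame in $[0,1]$ and height at most $Mv(\omega_1\cdots\omega_4)$. Otherwise put $S(g,\omega)=1$. We say that these traps are \emph{tested} by $S$.

\begin{lem}\label{lem:S}
If $M$ is larger than an absolute constant, then $\E(1-S)\ll M^{-1/3}$, and for all $i,j\geq0$,
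\[
\E_j\bigl(|S-\E_{j+i}S|^2\bigr)\leq64(2K)^{-2i}.
\]
\end{lem}
\begin{proof}
Condition on $g$ and on $\sigma=\omega_1\cdots\omega_j$, and let $e$ denote the left side. Put $V=v(\omega_{j+1}\cdots\omega_{j+4})$. Every tested trap has height at most $2Mv(\sigma)V$. If $i\geq4$, then $S$ is constant on a cylinder $I_{\omega_1\cdots\omega_{j+i}}$ that contains no center or endpoint of a tested trap. So Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:e1}
e\ll M^4\lambda^{i/8},
\end{equation}
and this is trivial for $i<4$.

For a second bound, call a tested trap \emph{large} if its height is at most $v(\sigma)$, and \emph{small} otherwise. The large traps are determined by $g$ and $\sigma$. This is clear for $j\geq4$, and for $j<4$ it holds because $v(\sigma)\leq v(\omega_1\cdots\omega_4)$.

We may ignore the centers, as they are rational. The large traps that contain an endpoint of $I_\sigma$ together meet $I_\sigma$ in at most two intervals. By the separation of cusps, each of the four lattices has at most two large traps inside $I_\sigma$. So the union of the large traps meets $I_\sigma$ in at most ten intervals. Outside an event of probability at most $40\lambda^i$, the words $\omega_{j+1},\ldots,\omega_{j+i}$ therefore decide whether $x(\omega)$ lies in a large trap.

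Now consider the small traps. By \eqref{eq:tail}, $V\leq M$ with probability $1-O(M^{-1/2})$, and then their heights lie in $(v(\sigma),2M^2v(\sigma)]$. For $h\geq v(\sigma)$, there are $O(h^2/v(\sigma)^2)$ traps with height in $(h,2h]$ that meet $I_\sigma$, and each has length at most $2/(Mh^2)$. This leaves $O(M^4)$ intervals, of total length $O(|I_\sigma|M^{-1}\log M)$.

Let $k=\lceil\log_4\sqrt M\rceil$. By \eqref{eq:dist}, a cylinder $I=I_{\sigma\omega_{j+1}\cdots\omega_{j+k}}$ has probability at most $2\cdot4^k|I|/|I_\sigma|$. It also has probability at most $\lambda^k\leq M^{-5}$. We use the first bound for cylinders inside our intervals, and the second for cylinders containing one of their endpoints. It follows that $x(\omega)$ lies in a small trap with probability $O(M^{-1/3})$. Hence
\begin{equation}\label{eq:e2}
e\leq40\lambda^i+O(M^{-1/3}).
\end{equation}
When $j=0$ there are no large traps, because a frame in $[0,1]$ forces $h\geq2$. This proves the first claim.

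Finally, $\min(M^{-1/3},M^4\lambda^{i/8})\leq M^{-1/16}\lambda^{i/128}$. For large $M$, the bounds \eqref{eq:e1} and \eqref{eq:e2} thus give $e\leq41\lambda^{i/128}\leq64(2K)^{-2i}$.
\end{proof}

\subsection{Loss of memory}

The shift $\Theta(g,\omega)=(g\gamma_{\omega_1},(\omega_2,\omega_3,\ldots))$ preserves the measure on $\Omega$. The adjoint of composition with $\Theta$ is
\[
LF(g,\omega)=\sum_{|\sigma|=\ell}p_\sigma(0)F\bigl(g\gamma_\sigma^{-1},(\sigma,\omega_1,\omega_2,\ldots)\bigr).
\]
The killed walk is described by the operator $TF=L^3(SF)$.

For $F\in L^2(\Omega)$ put $d_0F=\E_0F-\E F$ and $d_jF=\E_jF-\E_{j-1}F$ for $j\geq1$. We use the norm
\[
\norm F=|\E F|+\sum_{j\geq0}K^j\norm{d_jF}_2\geq\norm F_2.
\]

\begin{prop}\label{prop:forget}
Let $M$ be larger than an absolute constant. If $\E\,T^nF=0$, then $\norm{T^nF}\leq(2/K)^n\norm F$.
\end{prop}
\begin{proof}
We may assume that $\norm F<\infty$. For $j\geq1$, the operator $L$ maps the range of $d_j$ into the range of $d_{j-1}$, without increasing $L^2$ norms. It maps the range of $d_0$ into itself with norm at most $1/K$, by the choice of $\ell$. Hence
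\begin{equation}\label{eq:L}
\norm{L^3F-\E F}\leq K^{-3}\norm F.
\end{equation}

Let $F$ be $\cF_j$-measurable. The mean of $SF$ and the terms $d_k(SF)$ with $k\leq j$ contribute at most $3K^j\norm F_2$ to $\norm{SF}$. For $i\geq0$ we have $d_{j+i+1}(SF)=F\,d_{j+i+1}S$, and Lemma~\ref{lem:S} bounds its $L^2$ norm by $8(2K)^{-i}\norm F_2$. Thus $\norm{SF}\leq17K^{j+1}\norm F_2$. Applying this to each component of a general $F$ gives $\norm{SF}\leq17K\norm F$.

Lemma~\ref{lem:S} also gives $|\E(SF)-\E F|\ll M^{-1/6}\norm F$. Together with \eqref{eq:L}, this shows that for large $M$,
\[
\norm{TF-\E F}\leq K^{-1}\norm F.
\]

Put $x_k=|\E\,T^kF|$ and $y_k=\norm{T^kF}-x_k$. Then
\[
x_{k+1}\geq x_k-\frac{x_k+y_k}K,\qquad y_{k+1}\leq\frac{x_k+y_k}K.
\]
So $y_k\leq x_k$ implies $y_{k+1}\leq x_{k+1}$. If $y_k\leq x_k$ for some $k<n$, then $y_n\leq x_n=0$. Otherwise $y_{k+1}\leq2y_k/K$ for all $k<n$. In both cases the claim follows.
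\end{proof}

\section{Proof of Theorem~\ref{thm:box}}\label{sec:proofbox}

Take $c_1$ small enough that $3^{4\ell n}\leq N^{1/100}$, and put $H_1=N^{19/20}$. Since $\sqrt\rho\leq2R$, we have $2(M+1)^2\sqrt\rho H\leq H_1$.

\subsection{Two random points}

Expand a uniformly random real number in $[0,1]$, and let $\sigma_0$ be its shortest initial word of even length with $v(\sigma_0)>H_1$. Each possible $\sigma_0$ has probability $|I_{\sigma_0}|$. Take $\omega$ independent of $\sigma_0$, and put $\sigma_j=\sigma_0\omega_1\cdots\omega_j$. We define
\[
x=\gamma_{\sigma_{4n}}(t_0),\qquad t=\gamma_{\sigma_{3n}}^{-1}(x),\qquad X=z\bigl(v(\sigma_{3n})+v'(\sigma_{3n})t\bigr),
\]
where $t_0$ and $z$ are chosen independently, in one of two ways.
\begin{enumerate}
\item In the \emph{rational model}, $t_0$ is a fraction in $(0,1)$ with denominator $w\leq2N$, chosen with probability proportional to $w^{-2}$, and $z=\infty$.
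\item In the \emph{real model}, $t_0$ and $\log(z/R)$ are uniform in $[0,1]$.
\end{enumerate}
Neither model depends on $\rr$.

\begin{lem}\label{lem:models}
In the rational model, all but $O(N^{2-1/100})$ reduced fractions $a/q\in(0,1)$ with $N<q\leq2N$ satisfy
\[
\PP(x=a/q)\gg R^{-1/200}N^{-2}(\log N)^{-1}.
\]
In the real model, $x$ has a density between $\frac12R^{-1/200}$ and $4R^{1/100}$. Given $x$, the variable $\log X$ is uniform on an interval of length one. Moreover $X\geq RH$, and $\PP(X>N^2)\ll1/R$.
\end{lem}
\begin{proof}
By \eqref{eq:dist}, the probability of a possible word $\sigma_{4n}$, multiplied by $v(\sigma_{4n})^2$, lies between $2^{-4n-1}$ and $2^{8n}$. This gives the bounds for the density. It also gives the bound for $\PP(x=a/q)$ whenever the expansion of $a/q$ is a possible $\sigma_{4n}$ followed by a non-empty word.

Any other $a/q$ has expansion $\sigma\tau$ with $v(\sigma)\leq H_1$ and $|\tau|\leq4\ell n+2$, and then $v(\tau)\geq N/(2H_1)$. By \eqref{eq:sums}, the number of these fractions is at most
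\[
4N^2\sum_{\sigma,\tau}v(\sigma)^{-2}v(\tau)^{-2}\ll N^2(H_1/N)^{1/2}3^{4\ell n}\log N\ll N^{2-1/100}.
\]

The same argument with $|\tau|=2$ gives $\PP(v(\sigma_0)>N^{11/10})\ll N^{-1/20}$. By \eqref{eq:sums} and Markov's inequality, $v(\omega_1)\cdots v(\omega_{3n})>N^{1/2}$ with probability at most $N^{-1/5}$. Outside these two events $X\leq N^2$. The remaining claims follow from the definition of $X$.
\end{proof}

\subsection{Reduction to the killed walk}

Fix $\rr$. For $W=A$ or $W=A-A^\sharp$, let $\cE_1(W)$ and $\cE_2(W)$ be the values of
\[
\E\prod_\rho W(\rho x)B_X(\rho x)
\]
in the rational and the real model, respectively.

\begin{lem}\label{lem:reduce}
There are functions $F_W$ and $\psi_1,\psi_2$ on $\Omega$ such that
\[
\cE_m(W)=\E(\psi_mT^nF_W)+O(R^{-1/2})\qquad(m=1,2).
\]
Here $F_W$ does not depend on $m$, and $\psi_m$ does not depend on $W$. Also $0\leq\psi_m\leq1$, $F_A\geq0$, $\E|F_W|\leq1$, and $\norm{F_W}\ll R^6$.
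\end{lem}
\begin{proof}
Consider the following families of traps of $\Lambda_\rho$.
\begin{enumerate}
\item[(a)] Traps with height in $(\sqrt\rho H,Mv(\sigma_1)]$.
\item[(b)] For $0\leq i<n$, the images under $\gamma_{\sigma_{3i}}$ of the traps of $\gamma_{\sigma_{3i}}^{-1}\Lambda_\rho$ tested by $S\circ\Theta^{3i}$ at $(\gamma_{\sigma_0},\omega)$.
\item[(c)] Traps with frame in $I_{\sigma_{3n}}$ and height at most $\sqrt\rho X$.
\end{enumerate}
By \eqref{eq:tail}, at a cost of $O(R^{-1/2})$ we may assume that $v(\omega_{3n+1})\leq R/(4M)$. We claim that if $W(\rho x)\neq0$, then $B_X(\rho x)=0$ if and only if $x$ lies in one of these traps.

A trap with frame in $I_{\sigma_0}$ has height at least $2v(\sigma_0)>\sqrt\rho H$. By \eqref{eq:height}, the traps in (a) and (b) have height at most $2Mv(\sigma_{3n+1})\leq X$. So one direction of the claim follows from \eqref{eq:B}.

Conversely, suppose that $B_X(\rho x)=0$. In the expansion of $\rho x$, let $k_0$ be the first index with $v_{k_0}>H$, and let $k\geq k_0$ be the first with $b_{k+1}>M$. Then $x$ lies in a trap of height $h=\sqrt\rho v_k\leq\sqrt\rho X$. Since $W(\rho x)\neq0$, we have $v_{k_0}\leq(M+1)H$. If $k\leq k_0+1$, then $v_k\leq(M+1)^2H$ and the trap is in (a).

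If $k\geq k_0+2$, then $b_k,b_{k-1}\leq M$, so both $v_{k-1}$ and $v_k-v_{k-1}$ are at least $v_k/(M+2)$. The frame $P$ of the trap then has length at most $2(M+2)/h^2$. Every point of $I_{\omega_{j+1}}$ is at distance at least $1/(3v(\omega_{j+1}))$ from $0$ and from $1$. So for $j\leq3n$, the point $x$ is at distance at least $1/(12v(\sigma_{j+1})^2)$ from the endpoints of $I_{\sigma_j}$. For $M\geq100$ we conclude that
\[
P\not\subseteq I_{\sigma_j}\quad\Longrightarrow\quad h\leq\tfrac12Mv(\sigma_{j+1}).
\]
If $P\not\subseteq I_{\sigma_0}$, the trap is therefore in (a). If $P\subseteq I_{\sigma_{3n}}$, it is in (c). Otherwise there is $i<n$ with $P\subseteq I_{\sigma_{3i}}$ and $P\not\subseteq I_{\sigma_{3i+3}}$. Then $h\leq Mv(\sigma_{3i})v(\omega_{3i+1}\cdots\omega_{3i+4})$, and the trap is in (b) by \eqref{eq:height}. This proves the claim.

Next we make two small changes. First, pull the traps in (c) back by $\gamma_{\sigma_{3n}}$. For a trap of height $h$ that contains $t$, the height condition in (c) becomes $h\leq\sqrt\rho z(1+O(h^{-2}))$, by \eqref{eq:height}. We replace it by $h\leq\sqrt\rho z$. In the rational model this changes nothing. In the real model, $t$ lies in $O(1)$ traps with $h\asymp\sqrt\rho R$, and $\log z$ is uniform, so the outcome changes with probability $O(R^{-2})$.

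Accordingly, let $\psi_m(g,\omega)$ be the probability, over $t_0$ and $z$ in the $m$th model, that $\gamma_{\omega_1\cdots\omega_n}(t_0)$ lies in no trap of any $g^{-1}\Lambda_\rho$ with frame in $[0,1]$ and height at most $\sqrt\rho z$.

Second, in the factors $W(\rho x)$ and in the conditions (a) and (b), we replace $x$ by $x^*=\gamma_{\sigma_0}(x(\omega))$. Both points lie in $I_{\sigma_{4n}}$. The discontinuities of $W(\rho\,\cdot)$ are cusps of $\Lambda_\rho$ of height at most $2(M+1)\sqrt\rho H\leq v(\sigma_0)$. So nothing changes unless $I_{\sigma_{4n}}$ contains one of these cusps, or a center or endpoint of a trap in (a) or (b). Apply Lemma~\ref{lem:cut} once for $W$ and (a), and once for each $i$ in (b), each time with at least $n$ random words. It bounds the probability of this event by $O(n\lambda^{n/8})=O(1/R)$.

Let $f_{\sigma_0}(\omega)$ be $\prod_\rho W(\rho x^*)$ if $x^*$ avoids all traps in (a), and $0$ otherwise. Put
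\[
F_W(g,\omega)=|\Gamma_D|\sum_{\sigma_0\colon\gamma_{\sigma_0}\equiv g\bmod D}|I_{\sigma_0}|\,f_{\sigma_0}(\omega).
\]
We have shown that $\cE_m(W)$ differs by $O(R^{-1/2})$ from
\[
\E\Bigl(F_W\cdot\prod_{i=0}^{n-1}S\circ\Theta^{3i}\cdot\psi_m\circ\Theta^{3n}\Bigr)=\E(\psi_mT^nF_W).
\]
Clearly $F_A\geq0$ and $\E|F_W|\leq1$. Lemma~\ref{lem:cut} gives $\norm{f_{\sigma_0}-\E_if_{\sigma_0}}_2\ll\lambda^{i/16}$. Since $\sum|I_{\sigma_0}|=1$, it follows that $\norm{F_W}\ll|\Gamma_D|^{1/2}\leq D^{3/2}\ll R^6$.
\end{proof}

\subsection{Comparison of the two models}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Write $W=A-A^\sharp$. We first estimate the two quantities in the real model.

Under Lebesgue measure, a partial quotient exceeds $M$ with probability at most $2/(M+1)$, given the earlier ones. Since $v_k\geq2^{(k-1)/2}$, we get $\int_0^1AB_{N^2}\gg N^{-14/M}$. If $M$ is large in terms of $c_1$, the fourth power of this integral is $\gg R^{-1/200}$. By Lemma~\ref{lem:fourier} and Markov's inequality,
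\[
\int_0^1\prod_\rho(AB_{N^2})(\rho x)\,dx\gg R^{-1/200}
\]
for all $\rr$ outside a proportion $O(R^{-2/5})$. Call these $\rr$ \emph{good}. Lemma~\ref{lem:models} shows that
\begin{equation}\label{eq:lower}
\cE_2(A)\gg R^{-1/100}\qquad\text{for good $\rr$.}
\end{equation}

For an upper bound on $\cE_2(W)$, fix $X\in[RH,N^2]$. Let $p(x)\leq4R^{1/100}$ be the joint density of $(x,\log X)$ at this value of $X$. The kernel
\[
Q(x,y)=\E_\rr\prod_\rho\Psi_X(\rho x)\Psi_X(\rho y)
\]
is an average of squares, just as $\square$ is, so $Q\geq0$. Since $p$ does not depend on $\rr$,
\begin{align*}
\E_\rr\Bigl(\int_0^1p(x)\prod_\rho\Psi_X(\rho x)\,dx\Bigr)^2
&=\iint p(x)p(y)Q(x,y)\,dx\,dy\\
&\leq16R^{1/50}\,\E_\rr\Bigl(\int_0^1\prod_\rho\Psi_X(\rho x)\,dx\Bigr)^2.
\end{align*}
By Lemmas~\ref{lem:fourier} and \ref{lem:mean}, this is $O(R^{1/50-1/2})$. We take square roots and integrate over $\log X$. The event $X>N^2$ contributes $O(1/R)$, so
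\begin{equation}\label{eq:upper}
\E_\rr|\cE_2(W)|\ll R^{-0.24}\log N.
\end{equation}

Now let $\rr$ be good. Since $T^nF_A\geq0$ and $\psi_2\leq1$, Lemma~\ref{lem:reduce} and \eqref{eq:lower} give $\E\,T^nF_A\gg R^{-1/100}$. Also $|\E\,T^nF_W|\leq\E|F_W|\leq1$. So there is a real number $\beta\ll R^{1/100}$ with $\E\,T^n(F_W-\beta F_A)=0$. By Proposition~\ref{prop:forget},
\[
\norm{T^n(F_W-\beta F_A)}_2\ll(2/K)^nR^7\ll R^{-2}.
\]
Lemma~\ref{lem:reduce} now gives, with the same $\beta$ in both models,
\[
\cE_m(W)=\beta\,\cE_m(A)+O(R^{-0.49})\qquad(m=1,2).
\]
We bound $\beta$ using $m=2$ and \eqref{eq:lower}. Then $m=1$ and $\cE_1(A)\leq1$ give
\[
|\cE_1(W)|\ll R^{1/100}\bigl(|\cE_2(W)|+R^{-0.49}\bigr).
\]
If $\rr$ is not good, we use $|\cE_1(W)|\leq1$. Averaging over $\rr$ and applying \eqref{eq:upper}, we find that in the rational model
\[
\E\,\square(x)=\E_\rr\,\cE_1(W)\ll R^{-0.22}.
\]
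Finally $0\leq\square\leq1$, so Lemma~\ref{lem:models} yields
\[
\sum_{N<q\leq2N}\sum_{a\in U_q}\square(a/q)\ll N^2R^{1/200-0.22}\log N+N^{2-1/100}\ll N^2R^{-1/5}.\qedhere
\]
\end{proof}

\appendix
\section{Analytic lemmas}

\subsection{Proof of Lemma~\ref{lem:fourier}}

Let $f\colon\R/\Z\to[-1,1]$ be a step function with at most $N^{11}$ discontinuities, so that $|\widehat f(m)|\leq N^{11}/|m|$ for $m\neq0$. For distinct $r,r'\in\cP$,
\[
\int_0^1f(rx)f(r'x)\,dx-\Bigl(\int_0^1f\Bigr)^2=\sum_{k\neq0}\widehat f(r'k)\widehat f(-rk).
\]
The sum of the absolute values over all such pairs is at most
\[
\sum_{k\neq0}\Bigl(\sum_{r\in\cP}|\widehat f(rk)|\Bigr)^2\leq|\cP|\sum_{m\neq0}|\widehat f(m)|^2\log_2|m|\ll|\cP|\log N.
\]
Here we used Parseval for $|m|\leq N^{30}$, and the pointwise bound for larger $m$. Including the pairs $r=r'$, we obtain
\[
\E_{r,r'}\Bigl|\int_0^1f(rx)f(r'x)\,dx-\Bigl(\int_0^1f\Bigr)^2\Bigr|\ll\frac{\log N}{|\cP|}\ll R^{-1/2}.
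\]
Apply this first to $f(x)=h(r_0x)h(r_1x)$, averaging over $r_0',r_1'$. Then apply it to $f=h$, averaging over $r_0,r_1$. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}

For finite alphabets, related estimates appear in \cite{MOW} and its appendix. Write $\pi=\pi_D$, and let
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Selberg's theorem \cite{Se} (see \cite[Section 4.4]{L}) gives an absolute $\kappa_0>0$ such that
\[
\max\bigl(\norm{\pi(U)f-f}_2,\norm{\pi(V)f-f}_2\bigr)\geq\kappa_0\norm f_2
\]
for all $D$ and all $f$ of mean zero. Since $\gamma_{(i,j)}=V^iU^j$,
\[
P:=\frac14\sum_{i,j\in\{1,2\}}\pi(\gamma_{(i,j)})=\pi(V)\,\frac{1+\pi(V)}2\,\frac{1+\pi(U)}2\,\pi(U).
\]
Suppose that the product of the two middle factors maps a unit vector $f$ to a vector of norm at least $1-\eta$. By the parallelogram law, $\pi(U)$ and $\pi(V)$ each move $f$ by at most $4\sqrt{2\eta}$. Hence $\norm P\leq1-\kappa$ for an absolute $\kappa\in(0,1/2]$.

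For even $m$ put $P_m(t)=\sum_{|\sigma|=m}p_\sigma(t)\pi(\gamma_\sigma)$. For even $k$ we have
\[
P_{m+k}(t)=\sum_{|\tau|=k}p_\tau(t)P_m(\gamma_\tau(t))\pi(\gamma_\tau).
\]
Fix an even $k\geq4$ such that the word $\iota=(1,\ldots,1)$ of length $k-2$ has $|I_\iota|\leq\kappa/20$. Let $c_0\in(0,1/4]$ be a lower bound for $p_\tau(t)$ on the four words $\tau=\iota(i,j)$ with $i,j\in\{1,2\}$.

Suppose that $\norm{P_m(t)}\leq a$ for all $t$, and that $P_m$ is $10a$-Lipschitz. This holds for $m=0$ with $a=1$. Since $|p_\tau'|\leq4p_\tau$ and $|\gamma_\tau'|\leq1/4$, the function $P_{m+k}$ is $7a$-Lipschitz.

To bound its norm, set aside weight $c_0$ from each of the four special words. For these words $\gamma_\tau(t)\in I_\iota$, so $P_m(\gamma_\tau(t))$ is within $\kappa a/2$ of $P_m(t_*)$, where $t_*\in I_\iota$ is fixed. The part set aside therefore has norm at most $4c_0(\norm P+\kappa/2)a$, and the rest has norm at most $(1-4c_0)a$. Thus
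\[
\norm{P_{m+k}(t)}\leq(1-2c_0\kappa)a.
\]
As $7\leq10(1-2c_0\kappa)$, our hypothesis holds for $m+k$ with $(1-2c_0\kappa)a$ in place of $a$. By induction $\norm{P_{jk}(0)}\leq(1-2c_0\kappa)^j$, uniformly in $D$. \qed

\end{document}
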